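# On the Abel–Jacobi map for divisors of higher rank on a singular curve

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The purpose of this paper is to remove the smoothness hypothesis from the theorem of Bifet, Ghione and Letizia [6] on divisors of higher rank and the Betti numbers of moduli of stable bundles.

Let $C$ be an integral projective curve over an algebraically closed field $k$ of any characteristic. Let $\nu:\tilde C\to C$ be its normalization, $g$ the genus of $\tilde C$, and $p=g+\sum_x\delta_x$ the arithmetic genus. Embed the dualizing sheaf $\omega$ in the function field $K$. An $(r,n)$-divisor is a coherent submodule $E\subset K^r$ of rank $r$ with $\chi(E)=n+r(1-p)$. For an effective Cartier divisor $D$, those contained in $\omega(D)^r$ form a projective scheme $\mathrm{Div}(D)$.

These schemes are singular and may be reducible. We therefore use intersection cohomology, with Poincaré series $IP$, and treat one irreducible family at a time. Let $\mathcal T=\mathcal T_{r,n}$ be the stack of torsion-free sheaves and $M(r,n)$ the moduli space of semistable ones. For an irreducible closed substack $\mathcal X\subset\mathcal T$, let $\mathbf{Div}_{\mathcal X}$ be the ind-variety of divisors belonging to $\mathcal X$. Let $N_{\mathcal X}\subset M(r,n)$ be the closure, possibly empty, of the set of stable members of $\mathcal X$. The basic example is the closure $\mathcal B$ of the stack of vector bundles, and we put $N(r,n)=N_{\mathcal B}$.

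For smooth $C$ it is shown in [6] that the Shatz stratification is perfect, and that the cohomology of the divisors stabilizes with Poincaré series
$$P_r=\frac{\prod_{i=1}^r(1+t^{2i-1})^{2g}}{(1-t^{2r})\prod_{i=1}^{r-1}(1-t^{2i})^2}.$$
The resulting recursion, which is that of [13, 1], was solved by Zagier [28]. The series of the semistable stratum is the sum, over the compositions $\mathbf r=(r_1,\dots,r_l)$ of $r$, of
$$Z_{\mathbf r,n}=(-1)^{l-1}t^{2(g-1)\sum_{a<b}r_ar_b}\prod_{a=1}^lP_{r_a}\prod_{a=1}^{l-1}\frac{t^{2(r_a+r_{a+1})\langle (r_1+\dots+r_a)n/r\rangle}}{1-t^{2(r_a+r_{a+1})}},$$
where $\langle z\rangle=\lfloor z\rfloor+1-z$. We show that each singular point multiplies each of these terms by a local factor.

**Theorem A.** *Let $C$ be any integral projective curve. For every $\mathcal X$, the intersection cohomology of $\mathbf{Div}_{\mathcal X}$ stabilizes and its Shatz stratification is perfect. There are Laurent polynomials $\Phi_x(\mathbf r)$ in $t$, depending only on $\hat{\mathcal O}_{C,x}$ and $\mathbf r$, such that*
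$$IP(\mathbf{Div}_{\mathcal B})=P_r\prod_x\Phi_x(r),\qquad IP(\mathbf{Div}^{ss}_{\mathcal B})=\sum_{\mathbf r}Z_{\mathbf r,n}\prod_x\Phi_x(\mathbf r).\tag{1.1}$$
*If $r$ and $n$ are coprime, then $IP(N_{\mathcal X})=(1-t^2)\,IP(\mathbf{Div}^{ss}_{\mathcal X})$.*

Most of our work goes into evaluating the local factors. A singularity is *Arf* if, at it and at all its infinitely near points, the embedding dimension equals the multiplicity [18]. Double points, seminormal points and the singularities defined by a modulus are Arf. Every curve singularity has an Arf closure with the same tree of multiplicities, so all multiplicity trees occur.

Suppose that $C$ is an Arf curve. Let $I$ be the set of its singular points, infinitely near ones included, and let $m_y$ be the multiplicity of $y\in I$. Divide $I$ into *blocks*, the maximal strings of consecutive points of equal multiplicity. To a block $\beta$ of $e_\beta$ points of multiplicity $m_\beta$ attach the group
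$$G_\beta=GL(m_\beta r)\ \text{ if } m_\beta\ge3,\qquad G_\beta=Sp(2r)\ \text{ if } m_\beta=2 .$$
Put $G=\prod G_\beta$ and $\rho_a=\sum_{b<a}r_b-\sum_{b>a}r_b$. Let $\xi_{\mathbf r}$ be the semisimple conjugacy class of $G$ whose $\beta$-component has the eigenvalues
$$t^{\,m_\beta r_a+1-2i+(m_\beta-2)\rho_a},\qquad 1\le a\le l,\quad 1\le i\le m_\beta r_a .$$
Let $\lambda=(\lambda_\beta)$ run over the dominant weights of $G$ for which $\lambda_\beta$ is a partition with at most $e_\beta$ columns, and let $E_\lambda$ be the irreducible representation. In Section 6 we attach to $\lambda$ an irreducible closed substack $\mathcal T_\lambda\subset\mathcal T$, and we write $\mathbf{Div}_\lambda$ and $N_\lambda$ accordingly. Put $\kappa(\lambda)=\sum_\beta\sum_j j(m_\beta r-j)$, where $j$ runs over the column lengths of $\lambda_\beta$.

**Theorem B.** *Let $C$ be an Arf curve. Every irreducible component of $\mathcal T$ is one of the $\mathcal T_\lambda$, and*
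$$IP(\mathbf{Div}^{ss}_\lambda)=t^{\kappa(\lambda)}\sum_{\mathbf r}Z_{\mathbf r,n}\,\mathrm{tr}(\xi_{\mathbf r}\mid E_\lambda).\tag{1.2}$$
*The component $\mathcal B$ corresponds to the rectangles $\lambda_\beta$ with $e_\beta$ columns of length $(m_\beta-1)r$. For these rectangles,*
$$\Phi_x(\mathbf r)=t^{\delta_xr^2}\prod_{\beta\text{ over }x}\mathrm{tr}(\xi_{\mathbf r}\mid E_{\lambda_\beta}).\tag{1.3}$$

For example, if $C$ is the seminormal curve obtained by identifying three points of $\mathbb P^1$, then $IP(N(2,1))=1+2t^2+3t^4+3t^6+2t^8+t^{10}$.

On Arf curves we can also drop coprimality. Fix a slope $\sigma$, and consider the triples $\gamma=(r,n,\mathbf j)$ with $n/r=\sigma$, $\mathbf j=(j_y)_{y\in I}$ and $0\le j_y\le m_yr$. Let $\Lambda^{\mathbf j}$ be the representation $\bigotimes_y\Lambda^{j_y}$ of $G$, each factor being an exterior power of the standard representation of its block. Put $u=\sum(m_y-2)j_y$ and
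$$a_\gamma=t^{-r^2(g-1)}\sum_{\mathbf r}Z_{\mathbf r,n}\,\mathrm{tr}(\xi_{\mathbf r}\mid\Lambda^{\mathbf j}),\qquad \Omega_\gamma=\sum_{N_\lambda\neq\emptyset}[\Lambda^{\mathbf j}:E_\lambda]\;t^{-\dim N_\lambda}IP(N_\lambda).$$
Multiply symbols $z^\gamma$ by the rule $z^\gamma z^{\gamma'}=t^{ru'-r'u}z^{\gamma+\gamma'}$.

**Theorem C.** *For an Arf curve one has*
$$1+\sum_\gamma a_\gamma z^\gamma=\prod_{\tau\text{ decreasing}}\mathrm{Exp}\Big(\frac t{1-t^2}\sum_{u/r=\tau}\Omega_\gamma z^\gamma\Big).\tag{1.4}$$
*Here $\mathrm{Exp}(f)=\exp\sum_i\psi_i(f)/i$, with $\psi_i(-t)=(-t)^i$ and $\psi_i(z^\gamma)=z^{i\gamma}$. This determines $IP(N_\lambda)$ for all $r$, $n$ and $\lambda$.*

For singularities that are not Arf, such as plane triple points, we define $\Phi_x$ by (5.2) but do not evaluate it, and we have no analogue of (1.4).

For smooth curves, (1.4) is the theorem of Mozgovoy and Reineke [23], and Section 9 adapts the method of [20, 23]. The earlier computations for these moduli spaces on singular curves that we know of in higher rank concern rank two and one node [2, 10, 11]. Motivic classes of Quot schemes of singular curves are studied in [14], where a module is also described through its span over the normalization.

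Section 4 follows Kirwan's treatment of quotient varieties [16], with Braden's theorem [7] as the main tool. The chains of Section 6 extend Bhosle's generalized parabolic bundles [5]. In multiplicity two the local geometry is that of a symmetric pair, and the appearance of $Sp(2r)$ is in line with [12, 8]. In multiplicity at least three the pair is no longer spherical, and the new point is that the Hecke functors then act freely (Lemma 7.5). The estimate behind this was suggested by the temperedness criterion of [4].

## 2. Some conventions on stacks and weights

Coefficients are in $\overline{\mathbb Q}_\ell$. A quasi-compact open substack of $\mathcal T$ has the form $[Q/GL(H)]$, with $Q$ open in a Quot scheme, and complexes on it are equivariant complexes on $Q$. For $\mathcal T^{ss}$, the map $Q\to M(r,n)$ is a good quotient and $M(r,n)$ is projective [24]. Over the stable locus, $\mathcal T^{ss}\to M(r,n)$ is a $\mathbb G_m$-gerbe.

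We write $IC_X$ for the sum of the perverse intersection complexes of the components of $X$, and $IH^i(X)=H^{i-\dim X}(X,IC_X)$. Removing a closed subset of dimension at most $\dim X-c$ does not change $IH^i(X)$ for $i<c-1$.

Whenever weights are used we spread out [3, §6.1] and assume $k=\overline{\mathbb F}_q$. The curve, its singular and infinitely near points, their branches, and one smooth point $c$ are then taken to be defined over $\mathbb F_q$. Classes of mixed complexes are identified with their trace functions over all finite extensions. Put $t=-q^{-1/2}$ and normalize $IC_X$ to have weight $0$. For irreducible $X$ we write $[IC_X]=t^{\dim X}\phi_X$, so that $\phi_X=1$ on a dense open set.

The *mass* of a function on a stack is the sum of its values at the rational points, each divided by the number of automorphisms. On $[Q/GL(H)]$ it is a virtual Frobenius module divided by $|GL(H)|$. Replacing each eigenvalue of weight $a$ by $(-t)^{-a}$, with $t$ now a variable, gives its *weight series*. If $IH^*(X)$ is pure, duality shows that the weight series of $\phi_X$ is $t^{-2\dim X}IP(X)$.

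By the Siegel formula [13], the mass $\mu_r$ of the stack of bundles of rank $r$ and given degree on $\tilde C$ does not depend on the degree. Its weight series is $t^{-2r^2(g-1)}P_r$.

## 3. The ind-variety of divisors and its intersection cohomology

For $E\in\mathcal T$ let $V=\nu^*E/\text{torsion}$. Then $\mathfrak cV\subset E\subset V$, where $\mathfrak c$ is the conductor. So $\deg V$ takes finitely many values, and for given $V$ the sheaves $E$ form a family of bounded dimension. The Shatz strata for $\tilde C$ have dimensions tending to $-\infty$. Hence, for every $a$, there is a finite open union of Shatz strata of $\mathcal T$ whose complement has dimension less than $a$.

**Proposition 3.1.** *Let $\mathcal U$ be an open union of Shatz strata that meets $\mathcal X$, and fix $i$. For $\deg D$ large, the $i$-th intersection cohomology group of the preimage of $\mathcal X\cap\mathcal U$ in $\mathrm{Div}(D)$ is canonically $IH^i(\mathcal X\cap\mathcal U)$.*

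*Proof.* Let $Z$ be a set of $h>i+1$ smooth points. Choose a finite open union of strata $\mathcal V$ whose complement has dimension at most $\dim\mathcal X-h-r^2p$. For $\deg D$ large we have $H^0(E(Z-D))=0$ for all $E\in\mathcal V$.

By duality, the spaces $\mathrm{Hom}(E,\omega(D)^r)$ then form a vector bundle on $\mathcal V$, of rank $w=-r\chi(E(-D))$, and evaluation on the fibres over $Z$ is surjective. A non-injective homomorphism has vanishing determinant at each point of $Z$. So over $\mathcal V$ the scheme $\mathrm{Div}(D)$ is open in this vector bundle, and its complement has codimension at least $h$ in each fibre.

For an arbitrary $E\subset\omega(D)^r$ we have
$$\dim\mathrm{Hom}(E,\omega(D)^r)=w+r\,h^0(E(-D))\le w+r^2p .$$
The part of $\mathrm{Div}(D)$ not lying over $\mathcal V$ therefore has dimension at most $\dim\mathcal X+w-h$. None of the sets removed affects $IH^i$. ∎

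This is the stabilization asserted in Theorem A. From now on we may work on $\mathcal X$.

## 4. Perfection of the Shatz stratification

A *framing* of a semistable sheaf $F$ is a linear map $k^h\to F|_c$. It is *generating* if its image does not lie in the fibre of a proper subsheaf which is zero or has the same slope as $F$.

**Lemma 4.1.** *Semistable sheaves with a generating framing form a scheme $Y_h$ projective over $M(r,n)$. A pure complex on a product of stacks $\mathcal T^{ss}_{r_a,n_a}$ has pure cohomology.*

*Proof.* Over an affine open set of $M(r,n)$, the space of points of $Q$ with a framing is affine. It has the same invariant functions as $Q$, since the scalars of $GL(H)$ rescale the framing.

A one-parameter subgroup has a limit at a framed sheaf exactly when it comes from a filtration $F_{\ge a}$ by subsheaves of the same slope, with the framing landing in $F_{\geq0}$. For a generating framing all the weights are then nonnegative, so a nontrivial subgroup pairs positively with the determinant character. Any other framing admits such a filtration with weights $0$ and $-1$. By King's criterion [15], the semistable points and the stable points are both the generating framings. Their stabilizers are trivial, and the first assertion follows.

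The scheme $Y_h$ is open in a vector bundle on $\mathcal T^{ss}$ and contains all surjective framings. Its complement thus has fibrewise codimension at least $h-r+1$. In any given degree, the cohomology of a complex can therefore be computed on a product of the projective schemes $Y_h$, where purity is preserved [3]. ∎

**Proposition 4.2.** *For finite open unions of strata $\mathcal U'\subset\mathcal U$, the groups $IH^i(\mathcal X\cap\mathcal U)$ are pure and restrict onto $IH^i(\mathcal X\cap\mathcal U')$. That is, the Shatz stratification is perfect.*

*Proof.* Let $\mathcal S\subset\mathcal U$ be a stratum with maximal polygon, of type $(r_a,n_a)$. It suffices to prove that $H^i_{\mathcal S}(\mathcal U,IC_{\mathcal X})$ is pure of weight $i$. Induction on the number of strata then gives purity, and the connecting homomorphisms vanish for reasons of weight.

Write $\mathcal U=[Q/GL(H)]$, where $H$ is the space of sections of a large twist. Decompose $H=\bigoplus H_a$ according to the type. Let $\mathbb G_m$ act with monotone weights on the $H_a$, and let $P\supset L$ be the associated parabolic and Levi subgroups. The direct sums with invariants $(r_a,n_a)$ form an open and closed part $Z$ of $Q^{\mathbb G_m}$. Let $\iota:Z^+\to Q$ be its attracting set and $f:Z^+\to Z$ the limit map.

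Since the polygon is maximal, any filtration with these invariants of a sheaf in $\mathcal U$ is its Harder–Narasimhan filtration. Thus $[Z/L]=\prod\mathcal T^{ss}_{r_a,n_a}$, and $[Z^+/P]\to\mathcal U$ is proper and injective with image $\mathcal S$. Up to a shift and twist of total weight zero, we get
$$H^*_{\mathcal S}(\mathcal U,IC_{\mathcal X})=H^*_L(Z,f_*\iota^!IC_{\mathcal X}).$$
Braden's theorem [7] says that $f_*\iota^!$ takes pure equivariant complexes to pure complexes. It applies after embedding $Q$ equivariantly in a smooth open subset of a Grassmannian. Lemma 4.1 completes the proof. ∎

When $r$ and $n$ are coprime, $\mathcal X^{ss}$ is a $\mathbb G_m$-gerbe over the projective variety $N_{\mathcal X}$. The masses differ by the factor $q-1$, and purity gives the last assertion of Theorem A.

## 5. The Poincaré series of the semistable stratum

Let $R_x=\hat{\mathcal O}_{C,x}$, let $\tilde R_x$ be its normalization, and let $F_x$ denote the completed stalk.

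**Lemma 5.1.** *One has $\phi_{\mathcal B}(F)=\prod_x\phi_x(F_x)$, where $\phi_x$ is a function of the $R_x$-module alone.*

*Proof.* The map from deformations of $F$ to deformations of the modules $F_x$ is formally smooth. Indeed, along a small extension a vector bundle on the affine curve $C-\mathrm{Sing}\,C$ lifts. So do its isomorphisms with given local lifts on the punctured formal neighbourhoods, and one glues.

The completion of $Q$ at a rational point over $F$ is therefore the product of the versal deformation spaces of the $F_x$ and a smooth factor. In this product, $\mathcal B$ is the product of the closures of the free loci and the same smooth factor. By Artin approximation, $\phi$ depends only on the completed local ring. It ignores smooth factors and is multiplicative. So we may define $\phi_x(F_x)$ as the value of $\phi_{\mathcal B}$ at any sheaf, of any degree, that has stalk $F_x$ at $x$ and is locally free elsewhere. ∎

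For a function $\phi$ on $\mathcal T$, let $\phi(\mathbf r,\mathbf n)$ be its mass on the stack of filtered sheaves with torsion-free quotients of invariants $(r_a,n_a)$. Put
$$\Pi(\mathbf r,\mathbf n)=q^{\sum_{a<b}(r_ar_b(g-1)+r_an_b-r_bn_a)}\prod_a\mu_{r_a}.$$
By Riemann–Roch, this is the mass of the stack of filtered bundles on $\tilde C$ with these invariants.

**Lemma 5.2.** *Let $\phi$ be a bounded trace function with $\phi(\mathbf r,\mathbf n)=\Pi(\mathbf r,\mathbf n)\,\ell(\mathbf r)$, where $\ell(\mathbf r)$ is a virtual Frobenius module independent of $\mathbf n$, with weight series $\ell(\mathbf r;t)$. Then the weight series of $\phi$ on $\mathcal T^{ss}$ is*
$$t^{-2r^2(g-1)}\sum_{\mathbf r}Z_{\mathbf r,n}\,\ell(\mathbf r;t).\tag{5.1}$$

*Proof.* Consider the filtrations $0\subsetneq F_1\subsetneq\dots\subsetneq F_l=F$ by saturated subsheaves in which $F_1,\dots,F_{l-1}$ have slope greater than $n/r$. The sum of $(-1)^{l-1}$ over them is $1$ if $F$ is semistable and $0$ otherwise. This is Reineke's inversion [26, Theorem 5.1], a formal consequence of the existence and uniqueness of Harder–Narasimhan filtrations.

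Put $h_a=\sum_{b\le a}(n_b-r_bn/r)$. The condition on slopes reads $h_a>0$ for $a<l$, and
$$\sum_{a<b}(r_bn_a-r_an_b)=\sum_{a<l}(r_a+r_{a+1})h_a .$$
Summing the convergent geometric series in the $h_a$ gives (5.1). ∎

Consider the $R_x$-modules $L\subset\tilde R_x^{\,r}$ that span $\tilde R_x^{\,r}$. They contain $\mathfrak c\tilde R_x^{\,r}$, and so form a finite union of subvarieties of Grassmannians. The standard flag of type $\mathbf r$ filters $L$. Let $j_a(L)$ be the colength of the $a$-th quotient in $\tilde R_x^{\,r_a}$. We define $\Phi_x(\mathbf r)$ as the weight series of
$$q^{-\delta_xr^2}\sum_L\phi_x(L)\,q^{\sum_a\rho_aj_a(L)}.\tag{5.2}$$
Here $\phi_x$ is a trace function, as one sees by gluing $L$ into a fixed vector bundle.

**Proposition 5.3.** *The formulae (1.1) hold.*

*Proof.* A filtered sheaf $F$ amounts to the filtered bundle $V=\nu^*F/\text{torsion}$ together with a module $L_x$ as above at each singular point. The $a$-th quotient of $V$ has degree $n_a-(p-g)r_a+\sum_xj_a(L_x)$. By Lemma 5.1, the hypothesis of Lemma 5.2 holds for $\phi_{\mathcal B}$, with $\ell(\mathbf r)$ equal to the product of the sums in (5.2). Since $\dim\mathcal B=r^2(p-1)$, purity gives the second formula.

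For the first, make the same count with $l=1$ over each Shatz stratum of the bundles $V$. The weight series may be added because the dimensions of these strata tend to $-\infty$. ∎

This completes the proof of Theorem A.

## 6. Chains of lattices on an Arf curve

From now on $C$ is an Arf curve. For $y\in I$, let $R_y$ be the complete local ring and $R_y'=\prod R_{y'}$ its blow-up, where $y'$ runs over the points in the first neighbourhood of $y$. The Arf condition says that
$$R_y=k+s_yR'_y$$
for a nonzerodivisor $s_y$ with $\dim R'_y/s_yR'_y=m_y$ [18].

If $y'$ follows $y$ in a block, then $s_y/s_{y'}$ lies in $R'_{y'}$ and is a unit there. So one element $s$ serves for the whole block. If $R$ is the first ring of a block of length $e$ and multiplicity $m$, and $R'$ is the blow-up of the last one, then
$$R=k[[s]]+s^eR',\qquad R'\text{ is not a local ring of multiplicity }m.\tag{6.1}$$
When $m=2$, the ring $R'$ is regular.

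**Definition 6.1.** A *chain* consists of a vector bundle $V$ of rank $r$ on $\tilde C$ and of subspaces $F_y$, for $y\in I$, such that
$$s_yF_y^+\subset F_y\subset F_y^+,\qquad F_y^+=\bigoplus F_{y'} .$$
Here $F_{y'}$ means the completed stalk of $V$ when $y'$ is smooth.

Each $F_y$ is then an $R_y$-module, and the $F_x$ for $x\in C$ define a subsheaf $F\subset\nu_*V$. The *class* of the chain is $\gamma=(r,n,\mathbf j)$, where $j_y=\dim F_y^+/F_y$ and
$$n=\deg F=\deg V+(p-g)r-\textstyle\sum j_y .$$

The stack $\mathcal P_\gamma$ of chains is an iterated Grassmann bundle over the stack of the bundles $V$. It is smooth and irreducible, of dimension
$$d_\gamma=r^2(g-1)+\sum_y j_y(m_yr-j_y).$$
The map $\pi:\mathcal P_\gamma\to\mathcal T$ is projective. Indeed, the successive lattices over $x$ lie between $F_x$ and $f^{-1}F_x$ for a fixed $f$, and they are subject only to closed conditions.

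Every sheaf $F$ comes from a chain, namely $F_y=R_yF$. If $F$ is locally free, this chain has $j_y=(m_y-1)r$. We define $\mathcal T_\lambda=\pi(\mathcal P_\gamma)$, where $\mathbf j=\mathbf j(\lambda)$ lists the column lengths of the $\lambda_\beta$. For the rectangles of Theorem B this irreducible stack contains all vector bundles, so it equals $\mathcal B$. Note also that
$$\Lambda^{\mathbf j(\lambda)}=E_\lambda\oplus(\text{representations }E_{\lambda'}\text{ with }\lambda'<\lambda).\tag{6.2}$$

A subspace of the generic fibre of $V$ defines a subchain by intersection and a quotient chain by projection. Classes are additive. Put
$$\epsilon(\gamma',\gamma'')=r'r''(g-1)+r'\deg V''-r''\deg V'+\sum_y j'_y(m_yr''-j''_y).$$
This form is bilinear, $\epsilon(\gamma,\gamma)=d_\gamma$, and
$$\epsilon(\gamma',\gamma'')-\epsilon(\gamma'',\gamma')=2(r'n''-r''n')-(r'u''-r''u').\tag{6.3}$$

**Lemma 6.2.** *The stack of filtered chains with given quotients, of classes $\gamma_1,\dots,\gamma_l$, has dimension $\sum_{a<b}\epsilon(\gamma_a,\gamma_b)$. Its mass is $q$ to this power.*

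*Proof.* By induction we may take $l=2$. The extensions of bundles form the stack $[\mathrm{Ext}^1(V'',V')/\mathrm{Hom}(V'',V')]$. At each $y$ we must then choose a subspace of $F_y^+/s_yF_y^+$ with prescribed intersection and projection. These subspaces form an affine space of dimension $j_y'(m_yr''-j_y'')$. ∎

## 7. The action of the Hecke functors

Put $\mathcal K_\gamma=\pi_*\overline{\mathbb Q}_\ell[d_\gamma]$. This section is devoted to the following result.

**Proposition 7.1.** *The maps $\pi$ are semismall, and*
$$\mathcal K_\gamma\cong\bigoplus_\lambda IC_{\mathcal T_\lambda}^{\,\oplus[\Lambda^{\mathbf j}:E_\lambda]}.\tag{7.1}$$

We shall use the following facts. Let $O=k[[s]]$. The $O$-lattices of rank $mr$ in relative position $\theta=(\theta_1\ge\dots\ge\theta_{mr})$ to a fixed one form a variety $\mathrm{Gr}^\theta$ of dimension $d(\theta)=\sum_{i<i'}(\theta_i-\theta_{i'})$.

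(a) Under convolution, the intersection complexes $IC_\eta$ of the closures of the $\mathrm{Gr}^\eta$ generate the tensor category of representations $E_\eta$ of $GL(mr)$. Consider a $d$-dimensional variety of successive minuscule modifications. Its fibre over a point of $\mathrm{Gr}^\theta$ has dimension at most $(d-d(\theta))/2$. The number of components of this dimension is the multiplicity of $E_\theta$ in the corresponding tensor product [21].

(b) The stalks of $IC_\eta$ on $\mathrm{Gr}^\theta$ lie in degrees $-d(\theta)-2a$, where $w(\eta+\rho)-(\theta+\rho)$ is a sum of $a$ positive roots for some permutation $w$. Here $\rho$ is the half-sum of the positive roots. This follows from the $q$-analogue of Kostant's formula [19, 27].

(c) For proper maps $f,f'$ from smooth stacks of dimensions $d,d'$, the group $\mathrm{Hom}(f_*\overline{\mathbb Q}_\ell[d],f'_*\overline{\mathbb Q}_\ell[d'+i])$ is the Borel–Moore homology of the fibre product in degree $d+d'-i$ [9, §8.6].

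Our fibre products will be of finite type, with fibres of bounded dimension, over a stack of bundles on $\tilde C$. So the groups in (c) are finite-dimensional, and the decomposition theorem produces only finitely many summands.

Fix a block, with $s$, $m$, $R$, $R'$ as in (6.1), and let $\tilde R$ be the normalization.

**Lemma 7.2.** *Fix an $\tilde R$-lattice $V$ of rank $r$. The $\tilde R$-lattices in $\mathrm{Gr}^\theta$ form finitely many orbits under $\mathrm{Aut}_{\tilde R}V$, each of dimension at most $d(\theta)/m$. For $m=2$, equality holds for exactly one orbit if $\theta_{2i-1}=\theta_{2i}$ for all $i$, and for none otherwise.*

*Proof.* An orbit is given by elementary divisors $c_{b,1},\dots,c_{b,r}$ on each branch $b$. If $A_{b,h}=\#\{i:c_{b,i}>h\}$, its dimension is $\sum_{b,h} A_{b,h}(r-A_{b,h})$.

Let $v_b$ be the valuation of $s$ on $b$, so that $\sum v_b=m$. The number $S_a=\#\{i:\theta_i>a\}$ is the sum of the $m$ numbers $A_{b,h}$ with $av_b\le h<(a+1)v_b$, and $d(\theta)=\sum_aS_a(mr-S_a)$. Summing over these $m$ numbers,
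$$S_a(mr-S_a)-m\sum A(r-A)=m\sum A^2-\Big(\sum A\Big)^2\ge0,$$
with equality only when they coincide. ∎

*Proof of Proposition 7.1 when every $m_y$ is $2$.* The stack $\mathcal P_\gamma\times_{\mathcal T}\mathcal P_{\gamma'}$ is a bundle with connected structure group over the stack of the bundles $V$. Its fibre is a product over the blocks. Each factor parametrizes sequences of minuscule modifications that go down from $V$, then up, and end at an $\tilde R$-lattice.

By (a) and Lemma 7.2, the fibre product has dimension at most $(d_\gamma+d_{\gamma'})/2$. So $\pi$ is semismall. The stabilizers of the orbits in Lemma 7.2 are connected, being unit groups of algebras. Hence the top components of each factor are counted by the multiplicities, in $\Lambda^{\mathbf j}\otimes(\Lambda^{\mathbf j'})^\vee$, of the $E_\theta$ with $\theta_{2i-1}=\theta_{2i}$.

By Littlewood's branching rule, these $E_\theta$ have a one-dimensional space of $Sp(2r)$-invariants and the others have none. So (c) gives
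$$\dim\mathrm{Hom}(\mathcal K_\gamma,\mathcal K_{\gamma'})=\dim\mathrm{Hom}_G(\Lambda^{\mathbf j},\Lambda^{\mathbf j'}).$$
By (6.2), the rule $\Lambda^{\mathbf j}\mapsto\mathcal K_\gamma$ extends to an isometry from the lattice spanned by the $E_\lambda$ to the Grothendieck group of semisimple perverse sheaves. Each $E_\lambda$ goes to a simple object $S_\lambda$ up to sign, and these objects are distinct. The signs are positive because the $\mathcal K_\gamma$ are actual sheaves.

Take $\mathbf j=\mathbf j(\lambda)$. Since $\lambda_\beta$ has at most $r$ rows, a general chain has $\tilde RF_x=V_x$. So $\tilde RF_x/F_x$ is an $O$-module of type $\lambda_\beta$, which shows that the $\mathcal T_\lambda$ are distinct. The sheaf $\mathcal K_\gamma$ contains the intersection complex of its image $\mathcal T_\lambda$. By (6.2) and induction on $\lambda$, this summand is $S_\lambda$. ∎

In general we argue by induction on the number of blocks. Let $x\in C$ have multiplicity $m\ge3$, and let $C'$ be obtained by blowing up the block that starts at $x$. We assume the proposition for $C'$.

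Let $C_a$ be the curve obtained from $C'$ by replacing $R'$ with $O+s^aR'$. Thus $C_0=C'$ and $C_e=C$. Let $\mathcal H$ be the increasing union of the stacks of torsion-free sheaves of rank $r$ on the $C_a$. Its points are sheaves on $C-x$ together with an arbitrary $O$-lattice at $x$. By (a), modification of this lattice defines an action $A\mapsto A*E$ of the tensor category of representations of $\Gamma=GL(mr)$ on complexes on $\mathcal H$.

A *tower* is a stack of chains for $C'$ followed by finitely many further steps $sL\subset L'\subset L$ at $x$ and a rescaling by a power of $s$. It is smooth, and it is projective over $\mathcal H$. Its direct image has the form
$$\mathcal K_{\gamma'}*\Lambda^{j_1}*\dots*\Lambda^{j_a}*{\det}^{b}.$$
Let $\mathcal C$ be the category of finite sums of shifts of summands of these complexes. It is stable under the action, and its objects are sums of shifted simple perverse sheaves.

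**Lemma 7.3.** *Let $A\in\mathcal C$ be simple. There is a constant $c_0$ such that $\mathrm{Hom}(A,A*E_\eta[i])=0$ for all $\eta$ and all $i<-c_0$. Moreover $\mathrm{Hom}(A,A*E_\eta)=0$ for all but finitely many $\eta$.*

*Proof.* We may replace $A$ by the direct image of a tower $\mathcal P$. Comparing degrees, we may assume $\sum\eta_i=0$. Let $\mathcal W$ be the stack of pairs of points of $\mathcal P$ whose sheaves are identified away from $x$. Let $\mathcal W_\theta$ be the part where the two final lattices are in position $\theta$. By self-duality and base change, the group in question is dual to $H_c^{2\dim\mathcal P-i}(\mathcal W,IC_\eta)$.

A point of $\mathcal W_\theta$ gives two bundles $V,V'$ on $\tilde C$. They agree away from the singular points, and are at bounded distance over the singular points other than $x$. Over $x$, their position as $O$-lattices differs from $\theta$ by a bounded amount. Given $V$ and $V'$, the remaining data vary in bounded dimension. Lemma 7.2 therefore gives
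$$\dim\mathcal W_\theta\le d(\theta)/m+\text{const}.$$
If the group is nonzero, there are thus $\theta$ and $a\ge0$ as in (b) with
$$i\ \ge\ (1-2/m)\,d(\theta)+2a-c_0 .$$
This proves the first assertion. For $i=0$ the inequality bounds $d(\theta)$ and $a$, because $m\ge3$. Since $\sum\theta_i=0$, it bounds $\theta$, and then (b) bounds $\eta$. ∎

**Lemma 7.4.** *If $A\in\mathcal C$ is perverse, so is $A*E$. In particular all towers are semismall over $\mathcal H$.*

*Proof.* We may assume that $E$ is self-dual. The functor $*E$ has finite amplitude. Let $a$ be the largest integer for which there are simple perverse $A,B\in\mathcal C$ with $B[a]$ a summand of $A*E$. By the relative hard Lefschetz theorem [3], the shifts with which a given simple sheaf occurs in such a convolution are symmetric about $0$.

Adjunction gives $\mathrm{Hom}(B*E[a],A)\ne0$. All shifts in $B*E[a]$ are nonnegative, and perverse sheaves have no negative extensions. So $A[-a]$ is a summand of $B*E$, and by symmetry so is $A[a]$.

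It follows that $A[2ha]$ is a summand of $A*E^{\otimes 2h}$ for every $h$. Lemma 7.3 forces $a=0$. The last assertion follows because the $\mathcal K_{\gamma'}$ are perverse by induction. ∎

**Lemma 7.5.** *Let $A\in\mathcal C$ be a simple perverse sheaf supported on the stack of sheaves on $C'$. Then $A*E_\eta$ is simple for every $\eta$.*

*Proof.* By Lemma 7.3, the functor $E\mapsto\mathrm{Hom}(A*E,A)$ is represented by a finite-dimensional representation $\mathcal A$. This is the internal endomorphism algebra of $A$ [25, §3]. The rule $A*E\mapsto\mathcal A\otimes E$ is a fully faithful functor to $\Gamma$-equivariant $\mathcal A$-modules, compatible with the action. It suffices to prove that $\dim\mathcal A=1$.

By Lemma 7.4, the algebras $\mathrm{End}(A*E)$ are semisimple. If $J$ is the radical of $\mathcal A$, then $(J\otimes\mathrm{End}\,E)^\Gamma$ is a nilpotent ideal in such an algebra. It vanishes for all $E$, so $J=0$.

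The connected group $\Gamma$ acts trivially on the centre of $\mathcal A$, and $\mathcal A^\Gamma=\mathrm{End}\,A$ is one-dimensional. Hence $\mathcal A$ is a matrix algebra. Projective representations of $\Gamma$ lift, so $\mathcal A=U\otimes U^\vee$ with $U$ irreducible. We may assume that $U^\vee=E_\zeta$ for a partition $\zeta$. The module $U$ is a summand of $\mathcal A\otimes U$, so it corresponds to a perverse sheaf $A_0\in\mathcal C$. This sheaf is simple, and
$$A\cong A_0*E_\zeta .$$

Let $S$ be the support of $A_0$. Let $\tilde S\to S$ be the bundle of modifications with fibre $\overline{\mathrm{Gr}^\zeta}$, and let $S'$ be its image in $\mathcal H$. We claim that the general fibre of $\tilde S\to S'$ has dimension $h=0$.

Choose a tower $\mathcal P$ whose direct image contains $A_0$. Its fibres over $S$ have dimension at least $f=(\dim\mathcal P-\dim S)/2$. Prolong $\mathcal P$ by steps given by the columns of $\zeta$. The new tower has dimension $\dim\mathcal P+d(\zeta)$, and its fibres over $S'$ have dimension at least $f+h$. Semismallness gives
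$$\dim S+d(\zeta)-h+2(f+h)\le\dim\mathcal P+d(\zeta),$$
so $h=0$. Consequently the support of $A$ is all of $S'$.

There is therefore an $O$-lattice $L$ such that every lattice in position $\zeta$ to $L$ is stable under $R'$. Suppose that $\zeta_1>\zeta_{mr}$, and let $v\in R'$. In every basis of $L$, the matrix of $v$ has diagonal entries in $O$ and its $(1,mr)$ entry in $sO$. Permuting the basis shows that all off-diagonal entries lie in $sO$. Adding one basis vector to another shows that the diagonal entries are congruent modulo $s$.

So $v=v_0+sv_1$, with $v_0\in k$ and $v_1L\subset L$. The element $v_1$ is integral over $O$, whence $R'\subset k+s\tilde R$. Then $R'$ is local of multiplicity $m$, contradicting (6.1). Thus $\zeta$ is central and $\dim\mathcal A=1$. ∎

*End of the proof of Proposition 7.1.* The stack $\mathcal P_\gamma$ is a tower, so $\pi$ is semismall. If $\beta$ is the block at $x$, then $\mathcal K_\gamma=\mathcal K_{\gamma'}*\bigotimes_{y\in\beta}\Lambda^{j_y}$.

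Write $\lambda=(\lambda^\circ,\lambda_\beta)$, with $\lambda^\circ$ a weight for $C'$. The sheaf $IC_{\mathcal T_{\lambda^\circ}}*E_{\lambda_\beta}$ is the direct image of the intersection complex of an irreducible stack mapping properly onto $\mathcal T_\lambda$. So it contains a shift of $IC_{\mathcal T_\lambda}$. It is perverse and simple by Lemmas 7.4 and 7.5, and hence equals $IC_{\mathcal T_\lambda}$. Now (7.1) follows from the same formula for $C'$. ∎

## 8. The local factors of an Arf curve

*Proof of Theorem B.* The finitely many images $\pi(\mathcal P_\gamma)$ cover $\mathcal T$. By (7.1) each is a union of stacks $\mathcal T_\lambda$, which proves the assertion on components. Semismall maps are generically finite, so $\dim\mathcal T_\lambda=r^2(g-1)+\kappa(\lambda)$.

Normalize $\mathcal K_\gamma$ to weight $0$. The multiplicity spaces of a semismall map come from permutation representations on components of fibres. After enlarging $\mathbb F_q$, therefore, (7.1) is also an identity of trace functions.

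By Lemma 6.2, the filtered chains of class $\gamma$ whose quotients have invariants $(r_a,n_a)$ have mass $\Pi(\mathbf r,\mathbf n)\prod_y\ell_y$. Here, with $m=m_y$ and $j=j_y$,
$$\ell_y=\sum_{j_1+\dots+j_l=j}q^{\sum_a\rho_aj_a+\sum_{a<b}j_a(mr_b-j_b)}\prod_a\binom{mr_a}{j_a}_q .$$
Now $t^{i(h-i)}\binom hi_q$ is the $i$-th elementary symmetric function of $t^{h-1},t^{h-3},\dots,t^{1-h}$. Hence
$$t^{j(mr-j)}\ell_y=\sum_{j_1+\dots+j_l=j}\ \prod_at^{(m-2)\rho_aj_a}\,t^{j_a(mr_a-j_a)}\binom{mr_a}{j_a}_q=\mathrm{tr}(\xi_{\mathbf r}\mid\Lambda^j).$$
In other words,
$$[\mathcal K_\gamma](\mathbf r,\mathbf n)=t^{r^2(g-1)}\,\Pi(\mathbf r,\mathbf n)\,\mathrm{tr}(\xi_{\mathbf r}\mid\Lambda^{\mathbf j}).\tag{8.1}$$
From (7.1) and (6.2) we deduce
$$\phi_{\mathcal T_\lambda}(\mathbf r,\mathbf n)=t^{-\kappa(\lambda)}\,\Pi(\mathbf r,\mathbf n)\,\mathrm{tr}(\xi_{\mathbf r}\mid E_\lambda).$$
Lemma 5.2 and Proposition 4.2 now give (1.2). To obtain (1.3), normalize all singular points except $x$ and compare the last formula with the count in Proposition 5.3. ∎

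## 9. The Abel–Jacobi map in arbitrary degree

Fix $\sigma$ and let $M$ be the disjoint union of the $M(r,n)$ of this slope, together with a point in rank $0$. Direct sum is a finite morphism $M\times M\to M$. It makes the Grothendieck group $\mathsf K$ of mixed complexes on $M$ into a $\lambda$-ring, graded by the weights of simple perverse sheaves (cf. [20, 23]).

The element $t$ has weight $-1$, and Verdier duality $f\mapsto\bar f$ reverses weights. The ring $\mathsf K$ is free over $\mathbb Z[t^{\pm1}]$, so it embeds in its localization at the elements $1-t^{2i}$. We expand their inverses in powers of $t$.

Write $[\mathcal Y]$ for the fibrewise mass of a stack $\mathcal Y$ over $M$, and put
$$\mathsf A=1+\sum_\gamma t^{d_\gamma}[\pi^{-1}(\mathcal T^{ss})\cap\mathcal P_\gamma]\,z^\gamma .$$
Let $\mathcal P^\circ_\gamma$ consist of the chains with $F$ semistable in which every subchain of slope $\sigma$ satisfies $u'/r'\le u/r$. Put
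$$\mathsf A_\tau=1+\sum_{u/r=\tau}t^{d_\gamma}[\mathcal P_\gamma^\circ]z^\gamma=\mathrm{Exp}\Big(\frac t{1-t^2}\sum_{u/r=\tau}\mathsf B_\gamma z^\gamma\Big).$$
The second equality defines $\mathsf B_\gamma$.

**Lemma 9.1.** *One has $\mathsf A=\prod_{\tau\text{ decreasing}}\mathsf A_\tau$, and each $\mathsf B_\gamma$ lies in $\mathsf K$.*

*Proof.* Let $w_y$ be the number of points of $I$ equal or infinitely near to $y$. Give a chain the degree $(n,u,\sum w_yj_y)\in\mathbb Z^3$, ordered lexicographically.

A proper inclusion of chains of the same rank strictly increases this degree. This is clear if $n$ increases. Otherwise the colengths $h_y$ of the inclusion vanish at the points of $C$, and $j_y$ changes by $\sum_{y'}h_{y'}-h_y$. So $\sum w_yj_y$ changes by $\sum_{y,y'}(w_y-w_{y'})h_{y'}>0$, where $w_{y'}=0$ at smooth points. The same computation shows that $u$ does not decrease, since $m_y\ge\max(m_{y'},2)$.

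The usual slope arguments now apply. Chains with $F$ semistable have Harder–Narasimhan filtrations for this degree. The semistable chains of a given slope $\theta\in\mathbb Q^3$ form an abelian category of finite length, closed under extensions. Let $\mathsf A_\theta$ be its generating series. Lemma 6.2 and (6.3) show that $\mathsf A$ is the ordered product of the $\mathsf A_\theta$, and that $\mathsf A_\tau$ is the product of those with second coordinate $\tau$.

Fix $\theta$. By (6.3), $\epsilon$ is symmetric on the classes of this slope. We follow [22]. The inverse of the constant function in the Hall algebra is the Möbius function. It is supported on the semisimple objects $\bigoplus S^{\oplus h_S}$, where its value is $\prod(-1)^{h_S}|\mathrm{End}\,S|^{\binom{h_S}2}$.

Simple objects correspond to Frobenius orbits of absolutely simple ones. The latter are parametrized by a constructible subset of an algebraic space of finite type over $M$, with class $\mathsf S_\gamma\in\mathsf K$. By Euler's identity, the mass of the Möbius function is $\mathrm{Exp}(\sum\mathsf S_\gamma z^\gamma/(1-q))$. By Lemma 6.2, $\mathsf A_\theta^{-1}$ is obtained from this series by multiplying the coefficient of $z^\gamma$ by $t^{\epsilon(\gamma,\gamma)}$.

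Call a series over a $\lambda$-ring $B$ *admissible* if it equals $\mathrm{Exp}(f/(1-q))$, where $f$ has coefficients in $B[q^{\pm1/2}]$. Kontsevich and Soibelman [17, Theorem 9] prove that admissibility is preserved when the coefficient of $z^\alpha$ is multiplied by $(-q^{1/2})^{\sum b_{ij}\alpha_i\alpha_j}$, for any symmetric integer matrix $(b_{ij})$. Apply this with one variable for each class up to a given rank and with the matrix $-\epsilon$, and then specialize. We find that each $\mathsf A_\theta$ is admissible, and hence so is $\mathsf A_\tau$. ∎

**Lemma 9.2.** *Each $\mathsf B_\gamma$ is self-dual.*

*Proof.* The scheme $X_\gamma=Y_1\times_{\mathcal T}\mathcal P_\gamma$ is smooth of dimension $d_\gamma+r$ and projective over $M$. So $\mathsf X=1+\sum t^{d_\gamma+r}[X_\gamma]z^\gamma$ is self-dual.

Let $T$ be the automorphism $z^\gamma\mapsto t^rz^\gamma$. Every framing generates a unique subsheaf that is zero or of slope $\sigma$. Counting all framed chains by this subsheaf gives
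$$T^{-1}\mathsf A=\mathsf X\cdot T\mathsf A .$$
Duality, extended so as to fix the $z^\gamma$, reverses products and exchanges $T$ with $T^{-1}$. So $T\bar{\mathsf A}=T^{-1}\bar{\mathsf A}\cdot\mathsf X$. The two equations give $T(\bar{\mathsf A}\mathsf A)=T^{-1}(\bar{\mathsf A}\mathsf A)$, whence $\bar{\mathsf A}\mathsf A=1$.

Ordered factorizations are unique, by induction on the rank. Therefore $\bar{\mathsf A}_\tau=\mathsf A_\tau^{-1}$. Since duality changes the sign of $t/(1-t^2)$, the lemma follows. ∎

Over the stable locus, $\mathcal K_\gamma$ descends, up to shift and twist, to a perverse sheaf of weight $0$ on an open subset of $M$. Let $\mathcal K^M_\gamma$ be its intermediate extension. By (7.1), it is the sum of the $IC_{N_\lambda}$ with multiplicities $[\Lambda^{\mathbf j}:E_\lambda]$.

**Proposition 9.3.** *One has $\mathsf B_\gamma=[\mathcal K_\gamma^M]$.*

*Proof.* Consider the part of $\mathcal P^\circ_\gamma\times_M\mathcal P^\circ_\gamma$ over the sheaves with $l$ stable factors. Choose Jordan–Hölder filtrations of the two sheaves, and let $\gamma_a$ and $\gamma'_a$ be the classes of the induced quotient chains. By (6.3) and the definition of $\mathcal P_\gamma^\circ$,
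$$\sum_{a<b}\big(\epsilon(\gamma_a,\gamma_b)-\epsilon(\gamma_b,\gamma_a)\big)=\sum_{a<l}(r_a+r_{a+1})\sum_{b\le a}\Big(u_b-\frac{r_bu}r\Big)\le0 .$$
Hence $\sum_{a<b}\epsilon(\gamma_a,\gamma_b)\le\frac12(d_\gamma-\sum d_{\gamma_a})$, and likewise for the $\gamma_a'$.

The stable factors of the two sheaves agree up to a permutation. By semismallness, the pairs of chains of classes $\gamma_a,\gamma_b'$ over a common stable point of $M$ form a stack of dimension at most $\frac12(d_{\gamma_a}+d_{\gamma_b'})-1$. By Lemma 6.2, the part under consideration has dimension at most $d_\gamma-l$.

Next, the weights of a class $[\mathcal Y]$ are at most $\dim\mathcal Y\times_M\mathcal Y$. To see this for a variety $\mathcal Y$, stratify $M$. Over a smooth stratum $S$ with fibres of dimension $f$, the direct images with compact support are lisse of weights at most $2f$. The perverse constituents of their extensions by zero have weights at most $2f+\dim S$. For a quotient stack, divide by $|GL(H)|$.

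So the strictly semistable locus contributes to $t^{d_\gamma}[\mathcal P^\circ_\gamma]$ only in weights $\le-2$. The stable locus contributes $t/(1-t^2)$ times the extension by zero of the restriction of $\mathcal K^M_\gamma$. This extension differs from $\mathcal K^M_\gamma$ in weights $\le-1$. Thus
$$t^{d_\gamma}[\mathcal P^\circ_\gamma]=t\,[\mathcal K^M_\gamma]+(\text{weights}\le-2).$$
The nonlinear terms of the plethystic logarithm also have weights $\le-2$. Therefore $\mathsf B_\gamma-[\mathcal K^M_\gamma]$ has only negative weights. By Lemmas 9.1 and 9.2 it is a self-dual element of $\mathsf K$, so it vanishes. ∎

*Proof of Theorem C.* Push the factorization of Lemma 9.1 forward to a point and take weight series. These operations commute with $\mathrm{Exp}$. By (8.1) and Lemma 5.2, the coefficients of $\mathsf A$ become the $a_\gamma$. By Proposition 9.3 and the projectivity of $M(r,n)$, the $\mathsf B_\gamma$ become the $\Omega_\gamma$. This is (1.4). It determines the $\Omega_\gamma$ by induction on the rank, and (6.2) then recovers each $IP(N_\lambda)$. ∎
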